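\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref,microtype}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gP}{\langle\mathcal{P}\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
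\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Finiteness and rigidity in the twistless converse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet series whose twists by Ramanujan sums satisfy the functional equations of conductor $N$ and weight $k$ form a space of dimension $O_N(1+|k|)$. Finitely many twists suffice, and neither an Euler product nor a growth exponent is prescribed. The conductor may be any positive real number and the weight any complex number, and the space is zero for all but finitely many pairs $(N,k)$ in a bounded region. It follows that the finiteness theorem of Booker, Lee and Zubrilina holds without its growth hypothesis, and that it remains true when the conductor and weight are treated as continuous unknowns. It also follows that finitely many Euler factors force the existence of all the other unramified ones.
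\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $M\in\N$ and a completely multiplicative function $\xi$ of absolute value $1$ on the positive integers coprime to $M$, for instance a Dirichlet character modulo $M$. A \emph{set of moduli} is a set of positive integers coprime to $M$ that contains $1$. For a set of moduli $\cQ$, a real number $N>0$ and $k\in\C$, let $\cH_\cQ(N,k)$ be the vector space of pairs $(f,g)$ of complex sequences with the following properties:
\begin{itemize}
\item the series $L_f(s)=\sum_{n\ge1}f_nn^{-s}$ and $L_g(s)=\sum_{n\ge1}g_nn^{-s}$ converge somewhere;
\item for each $q\in\cQ$, with $c_q$ denoting the Ramanujan sum, the function
\[
\Lambda_f(s,c_q)=(Nq^2)^{\frac12(s-\frac12)}\Gamma_\C\Bigl(s+\frac{k-1}2\Bigr)\sum_{n=1}^\infty\frac{f_nc_q(n)}{n^s},
\qquad \Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s),
\]
and its analogue $\Lambda_g(s,c_q)$ are entire of finite order, and
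\begin{equation}\label{e:FE}
\Lambda_f(s,c_q)=\xi(q)\Lambda_g(1-s,c_q).
\end{equation}
\end{itemize}
The root number has been absorbed into $g$. Thus $\cH_{\{1\}}(N,k)$ is the space of solutions of Hecke's untwisted functional equation. We say that $(f,g)$ \emph{has an Euler factor} at a prime $p\nmid M$ if, for some $\lambda_p\in\C$,
\begin{equation}\label{e:EP}
L_f(s)=\frac{\sum_{p\nmid n}f_nn^{-s}}{1-\lambda_pp^{-s}+\xi(p)p^{-2s}},\qquad
L_g(s)=\frac{\sum_{p\nmid n}g_nn^{-s}}{1-\bar\xi(p)\lambda_pp^{-s}+\bar\xi(p)p^{-2s}}.
\end{equation}
For a set $\cP$ of primes not dividing $M$, let $\gP$ be the set of positive integers whose prime factors all lie in $\cP$. An element of $\cH_{\{1\}}(N,k)$ with an Euler factor at every $p\in\cP$ belongs to $\cH_{\gP}(N,k)$ (Lemma~\ref{lem:Hecke}).

Hecke \cite{Hecke} showed that the untwisted functional equation characterizes modular forms at the levels $N\le4$, whereas for real $N>4$ and $k>0$ it has an infinite-dimensional space of solutions. Weil \cite{Weil} obtained a converse theorem at every level by adding twists by Dirichlet characters. Conrey and Farmer \cite{CF} proposed to use the Euler product instead, and Farmer, Koutsoliotas and Lemurell \cite{FKL} conjectured that this always suffices. See \cite{CF,CFOS,BCOZ,Zhang} for small levels, \cite{FW} for partial Euler products, and \cite{LZ} for the solution of the analogous problem over number fields with infinitely many units. Bettin et al.\ \cite[Conjecture~1.1]{BBB} made the stronger, linear conjecture that for $N,k\in\N$ and $\xi$ a character modulo $N$ with $\xi(-1)=(-1)^k$, the equations \eqref{e:FE} for all $q$ coprime to $N$ imply modularity.

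The closest earlier work on general levels is that of Booker, Lee and Zubrilina \cite{BLZ}. For $N\in\N$ and $k\in2\N$ they study the set $\cE(N,k)$ of sequences $f$ such that $(f,\pm f)\in\cH_{\{1\}}(N,k)$ and $L_f$ is an Euler product whose factors, including those at $p\mid N$, have the same shape as for a newform of level $N$ and trivial character. Their main theorem says that, for each $\sigma$, only finitely many $f\in\cE(N,k)$ satisfy $f_n\ll n^\sigma$. When $\prod_{p\mid N}p>\sqrt N$ they show that $\cE(N,k)$ itself is finite. Their supplementary material gives an asymptotic count in that case, and modularity for $N\le36$ other than $29$ and $31$.

Our main result dispenses with the growth exponent, the Euler product, and the assumption that $N$ and $k$ are given integers.

\begin{theorem}\label{thm:main}
Let $X\ge1$. There are a finite set $\cP$ of primes not dividing $M$ and a finite set of moduli $\cQ\subset\gP$, depending only on $M$ and $X$, such that:
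\begin{enumerate}
\item $\dim\cH_\cQ(N,k)=O_{M,X}(1+|k|)$ for all real $N\in(0,X]$ and all $k\in\C$;
\item for each $K>0$, we have $\cH_{\gP}(N,k)=0$ for all but finitely many pairs $(N,k)\in(0,X]\times\C$ with $|k|\le K$.
\end{enumerate}
In particular,
\[
\sum_{0<N\le X}\ \sum_{|k|\le K}\dim\cH_{\gP}(N,k)<\infty,
\]
where $N$ runs over real numbers and $k$ over complex numbers.
\end{theorem}

\noindent For Euler products this has the following consequence, in which no twist is mentioned.

\begin{theorem}\label{thm:Euler}
Let $X\ge1$. There is a finite set $\cP$ of primes not dividing $M$, depending on $M$, $\xi$ and $X$, with the following property. Consider all nonzero $(f,g)\in\cH_{\{1\}}(N,k)$, for $0<N\le X$ and $|k|\le X$, that have an Euler factor at each $p\in\cP$. Then:
\begin{enumerate}
\item each such pair has an Euler factor at every prime $p\nmid M$;
\item only finitely many tuples $\bigl(N,k,(\lambda_p)_{p\nmid M}\bigr)$ occur;
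\item only finitely many of the series $L_f(s)$ are of the form $\prod_pP_p(p^{-s})^{-1}$, with polynomials $P_p$ satisfying $P_p(0)=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:E}
For every $N\in\N$ and $k\in2\N$, we have $\#\cE(N,k)=O_N(k)$.
\end{corollary}

\subsection*{Remarks}
\begin{itemize}
\item Part (1) of Theorem~\ref{thm:main} shows that the conjecture of \cite{BBB} holds at every level up to a finite-dimensional space. The order of growth in $k$ is optimal, as the cusp forms show. A bound of the same order is proved in \cite[Theorem~3.5]{BLZ} using also the twists of modulus not coprime to $N$, and after fixing Hecke eigenvalues if $N$ is divisible by $16$ or by the square of an odd prime.
\item Part (2) excludes all continuous deformations of the conductor and weight, in the spirit of Sarnak's rigidity conjecture (see \cite{Perelli}). For real conductors $N\le4$, compare \cite{KMPSW}.
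\item We do not prove the conjectures of \cite{FKL} and \cite{BBB}, nor that the conductors which occur are integers. Our constants are not explicit.
\item In the generality of Theorems~\ref{thm:main} and~\ref{thm:Euler}, solutions need not be modular. Let $L_f$ be the $L$-function of a newform of weight $2$ on $\Gamma_0(N)$ with $L_f(\frac12)=0$. Dividing $\Lambda_f(s,c_1)$ by $s-\frac12$ gives a solution of weight $0$ with a full Euler product. It corresponds to an Eichler integral.
\end{itemize}

\subsection*{Attribution}
The linearization of the Euler product by Ramanujan sums is due to \cite{BBB}. From \cite{BLZ} we take the use of legal rows and weighted supremum norms, the device of removing auxiliary primes by means of two multiplication maps and Furstenberg's theorem, and the use of operators with closed range and finite-dimensional kernel. What we add is a spanning theorem at the endpoint of the legal range, proved without automata, a maximum principle at the points where spanning fails, and the deformation to complex conductors. The continuation argument in Lemma~\ref{lem:real} is a periodic case of the gap theorem of Fabry and P\'olya.

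\subsection*{Paper outline}
After an informal description of the method, we state the spanning theorem in \S\ref{ss:spanning} and prove it in \S\ref{s:spanning}. In \S\ref{s:main} we deduce an a priori estimate that is uniform in $N$, and from it both parts of Theorem~\ref{thm:main}. Theorem~\ref{thm:Euler} and Corollary~\ref{cor:E} follow in \S\ref{ss:Euler}.

\subsection*{Guiding heuristic: going down in order to go up}
View $f$ and $g$ as periodic functions on the upper half-plane. We want to express their values near the real axis through values at greater height. Near a real point $x$ with $|x|>1/\sqrt N$, the untwisted functional equation does the opposite: it leads to values of $g$ at smaller height, near $t=-1/(Nx)$. The twist of modulus $q$, applied near $u$, multiplies heights by about $1/(Nq^2u^2)$, which more than repays the loss if $|qu|<|t|$. So it is enough to recover $g$ at the endpoint $t$ from relations lying strictly inside the window $(-|t|,|t|)$.

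This turns out to be possible unless $1/t$ is an integer. As $x$ matters only modulo $1$, the argument fails only if both $N$ and $Nx$ are integers. At those points we find instead an approximate invariance under a parabolic transformation, as befits a cusp.

\subsection{The spanning theorem}\label{ss:spanning}
Let $\T=\R/\Z$, and let $\C[\T]$ be the vector space with basis $(e_x)_{x\in\T}$. For $q\in\N$ and $u\in\R$ define the \emph{row}
\[
C_{q,u}=\sum_{b\bmod q}e_{u+b/q}.
\]
For $\eta>0$, call this row \emph{$\eta$-legal} if $\gcd(q,M)=1$ and $|qu|<\eta$. Let $\cR(\eta)$ be the span of the $\eta$-legal rows.

\begin{theorem}[Spanning]\label{thm:spanning}
Let $t$ be a nonzero real number.
\begin{enumerate}
\item If $1/t\notin\Z$, then $e_t\in\cR(|t|)$.
\item If $t=\pm1/m$ with $m\in\N$, then $C_{q,t}-e_t\in\cR(|t|)$ for every prime $q\nmid M$ with $q\equiv1\pmod m$.
\end{enumerate}
\end{theorem}

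The hypothesis in part (1) cannot be dropped. If $\chi$ is a primitive character modulo $m\ge3$, then the function equal to $\chi(a)$ at $a/m$ and to zero elsewhere annihilates $\cR(1/m)$ but not $e_{1/m}$.

\section{Proof of Theorem~\ref{thm:spanning}}\label{s:spanning}

Put $\eta=|t|$. The dual of $\C[\T]$ is the space of all functions $\phi:\T\to\C$, which we also regard as periodic functions on $\R$. Define
\[
(U_q\phi)(x)=\sum_{y\in\T,\ qy=x}\phi(y),
\]
so that $U_qU_{q'}=U_{qq'}$ and $\langle C_{q,u},\phi\rangle=(U_q\phi)(qu)$. The annihilator $\cW$ of $\cR(\eta)$ consists of the $\phi$ such that $U_q\phi$ vanishes on $(-\eta,\eta)$ for all $q$ coprime to $M$. For a finite set $\cL$ of primes, put
\[
\cW_\cL=\cW\cap\bigcap_{p\in\cL}\ker U_p.
\]

We call a function $\phi$ on $\R$ \emph{regular} at $x$ if there is an open interval $J\ni x$ with the following property: for each $\delta>0$ there is a nonzero, finitely supported $\mu:[0,\delta]\to\C$ such that
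\begin{equation}\label{e:regular}
\sum_h\mu(h)\phi(y+h)=0\qquad\text{whenever }[y,y+\delta]\subset J.
\end{equation}
For periodic $\phi$, let $\Sing\phi\subseteq\T$ be the set of points where $\phi$ is not regular. The theorem will follow from two propositions and a lemma.

\begin{proposition}\label{prop:initial}
If $\prod_{p\in\cL}(1-1/p)<2\eta$, then $\cW_\cL=0$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $p_1\ne p_2$ be primes not dividing $M$ with $\cW_{\cL\cup\{p_1\}}=\cW_{\cL\cup\{p_2\}}=0$. Then there is $G\in\N$ such that $\Sing\phi\subseteq\frac1G\Z/\Z$ for all $\phi\in\cW_\cL$.
\end{proposition}

\begin{lemma}\label{lem:regular}\leavevmode
\begin{enumerate}
\item The functions regular at a given point form a vector space.
\item If $\phi$ is regular at $x$ and vanishes on a nonempty open interval with endpoint $x$, then it vanishes in a neighborhood of $x$.
\item Let $\phi\in\cW$, and suppose that $\Sing\phi$ is a finite subset of $\Q/\Z$. Then $\Sing U_q\phi=q\Sing\phi$ for every $q$ coprime to the denominators of the singular points, and all these denominators are at most $1/\eta$.
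\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
Since $\sum1/p$ diverges, there is a set $\cL_0$ of $n\ge2$ primes, all coprime to $M$ and larger than $1/\eta$, such that Proposition~\ref{prop:initial} applies to every subset with at least $n-1$ elements. We claim that $\cW_\cL=0$ for every nonempty $\cL\subseteq\cL_0$, and argue by descending induction on $\#\cL$.

Let $1\le\#\cL\le n-2$ and $\phi\in\cW_\cL$. Proposition~\ref{prop:two} applies with any two primes of $\cL_0\setminus\cL$. By Lemma~\ref{lem:regular}(3), the singular points of $\phi$ have denominators at most $1/\eta$. Hence for $p\in\cL$ we have $p\Sing\phi=\Sing U_p\phi=\emptyset$. So $\phi$ is regular everywhere. It vanishes on $(-\eta,\eta)$, and Lemma~\ref{lem:regular}(2) shows that a maximal open interval on which it vanishes has no endpoint. Thus $\phi=0$, proving the claim.

We can now apply Proposition~\ref{prop:two} with $\cL=\emptyset$. Together with Lemma~\ref{lem:regular}(3), it shows that every $\phi\in\cW$ is regular away from the rationals of denominator at most $1/|t|$.

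If $t$ is such a rational, its numerator is $\pm1$. So in case (1), $\phi$ is regular at $t$. It vanishes on one side of $t$, and therefore $\phi(t)=0$. In case (2), put
\[
\psi(x)=\sum_{b=1}^{q-1}\phi(x+b/q)=(U_q\phi)(qx)-\phi(x).
\]
The points $t+b/q$ have denominator $mq>m$, so $\psi$ is regular at $t$. Since $qt\equiv t\pmod1$, we have $\psi(t+\varepsilon)=(U_q\phi)(t+q\varepsilon)-\phi(t+\varepsilon)$, and this vanishes for small $\varepsilon$ of sign opposite to that of $t$. Therefore $\psi(t)=0$.

In each case the vector in question is annihilated by $\cW$, so it lies in $\cR(\eta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular}}
(1) If $\mu_1,\mu_2$ satisfy \eqref{e:regular} for $\phi_1,\phi_2$ on a common interval $J$, with $\delta/2$ in place of $\delta$, then their convolution satisfies it for every linear combination of $\phi_1$ and $\phi_2$. The convolution is nonzero at the sum of the largest points of the two supports.

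(2) Suppose $\phi$ vanishes to the left of $x$. Choose $\delta$ so that $[x-2\delta,x+2\delta]\subset J$ and $\phi=0$ on $[x-\delta,x)$. Let $h_0$ be the largest point of the support of $\mu$. For $y\ge x$ close enough to $x$, relation \eqref{e:regular} at $y-h_0$ expresses $\phi(y)$ through values on $[x-\delta,x)$, so $\phi(y)=0$. For the other side use the smallest point of the support.

(3) Regularity is preserved by increasing affine changes of variable. Multiplication by $q$ is injective on $\Sing\phi$, so at any given point at most one term of $(U_q\phi)(x)=\sum_{b\bmod q}\phi((x+b)/q)$ is singular. The first assertion now follows from (1). If $a/m$ is a singular point in lowest terms, choose $q$ coprime to $M$ and to all the denominators, with $qa\equiv1\pmod m$. Then $U_q\phi$ is singular at $1/m$. As it vanishes on $(-\eta,\eta)$, we get $1/m\ge\eta$.\qed

\subsection{Proof of Proposition~\ref{prop:initial}}
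This is the argument of \cite[Proposition~2.1]{BLZ}. Let $D\in\N$. By the invertibility of Vandermonde matrices, there are constants $\gamma_{jl}$ such that every linear combination $\psi$ of the functions $j\mapsto e^{2\pi iaj/D}$ with $\gcd(a,D)=1$ satisfies
\begin{equation}\label{e:Vandermonde}
\psi(j)=\sum_{0\le l<\varphi(D)}\gamma_{jl}\psi(l)\qquad(j\bmod D).
\end{equation}
Take $D=\prod_{p\in\cL}p$ and $\phi\in\cW_\cL$. The conditions $U_p\phi=0$ say that $\psi(j)=\phi(x+j/D)$ is such a combination, for every $x$. Each coset of $\frac1D\Z$ has $\varphi(D)$ consecutive points in $(-\eta,\eta)$, where $\phi$ vanishes. Hence $\phi=0$.\qed

\subsection{Proof of Proposition~\ref{prop:two}}
We use Furstenberg's theorem in the following form: a proper closed subset of $\T$ that is mapped into itself by multiplication by two distinct primes is a finite subset of $\Q/\Z$ (\cite[Lemma~IV.2 and Theorem~IV.1]{Furstenberg}; see also \cite[\S2.4]{BLZ}).

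The annihilator of $\cW_\cL$ in $\C[\T]$ is the span $\cR_\cL$ of the $\eta$-legal rows and the rows $C_{p,u}$ with $p\in\cL$, $u\in\R$. Legality is an open condition on $u$, so all sufficiently small translates of a given element of $\cR_\cL$ lie in $\cR_\cL$. For a finite set $S\subset\R$ let
\[
\Rel_S(x)=\Bigl\{\mu\in\C^S:\ \sum_{h\in S}\mu(h)\phi(x+h)=0\text{ for all }\phi\in\cW_\cL\Bigr\}.
\]
Translating a basis, we find that
\begin{equation}\label{e:semicontinuous}
\Rel_S(x)\subseteq\Rel_S(y)\qquad\text{for all $y$ sufficiently near $x$}.
\end{equation}
The codimension of $\Rel_S(x)$ in $\C^S$ equals the codimension in $\cW_\cL$ of the space of functions vanishing on $x+S$.

\smallskip\noindent\emph{Step 1: a monotone dimension function.}
Let $p\in\{p_1,p_2\}$ and $x\in\T$. Since $\cW_{\cL\cup\{p\}}=0$, we can write $e_x=r+\sum_j\alpha_jC_{p,x+u_j}$ with $r\in\cR_\cL$. Every row is supported in a single coset of $\Q/\Z$, so after discarding the rows outside the coset of $x$ we may assume that $u_j\in\Q$. Translating this identity gives
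\[
\phi(y)=\sum_j\alpha_j(U_p\phi)(py+pu_j)\qquad(\phi\in\cW_\cL,\ y\text{ near }x).
\]
By compactness of $\T$ there is $B\in\N$ such that, for both primes $p$, all $y\in\T$ and all $\phi\in\cW_\cL$, the vanishing of $U_p\phi$ on $py+\frac1B\Z$ implies $\phi(y)=0$.

Let $K_x\subseteq\cW_\cL$ be the subspace of functions vanishing on $x+\frac1B\Z$, and let $d(x)\le B$ be its codimension. The operator $U_p$ maps $\cW_\cL$ to itself, and we have just shown that $U_p^{-1}(K_{px})\subseteq K_x$. Consequently
\begin{equation}\label{e:monotone}
d(x)\le d(px),\qquad\text{and equality implies }K_x=U_p^{-1}(K_{px}).
\end{equation}
Let $d_0$ be the minimum of $d$. The set $E=\{x\in\T:d(x)>d_0\}$ is proper. It is closed by \eqref{e:semicontinuous}, and stable under $p_1$ and $p_2$ by \eqref{e:monotone}. By Furstenberg's theorem, $E\subseteq\frac1G\Z/\Z$ for some $G$.

\smallskip\noindent\emph{Step 2: comparing the spaces $K_x$.}
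We claim that
\begin{equation}\label{e:K}
K_x=K_y\qquad\text{if }x,y\notin\tfrac1G\Z\text{ and }x-y\in\Z[1/p_1].
\end{equation}
Call $x$ \emph{$p$-generic} if $Gx\notin\Z[1/p]$. In that case no point $p^nx$ lies in $E$, so \eqref{e:monotone} gives $K_x=U_p^{-n}(K_{p^nx})$ for all $n\ge0$. It follows that $K_x$ is constant on each coset of $\Z[1/p]$ consisting of $p$-generic points. This proves \eqref{e:K} if $x$ is $p_1$-generic.

Otherwise $Gx$ and $Gy$ lie in $\Z[1/p_1]\setminus\Z$, so $x$ and $y$ are $p_2$-generic. Choose $u\in\Z[1/p_2]$ with $Gu\notin\Z$. Then $x+u$ is $p_1$-generic, and $K_x=K_{x+u}=K_{y+u}=K_y$.

\smallskip\noindent\emph{Step 3: regularity.}
Let $J$ be a component of $\R\setminus\frac1G\Z$, and let $\delta>0$. Choose $S_0\subset[0,\delta]\cap\Z[1/p_1]$ with $d_0+1$ elements, and put $S=S_0+\{0,\frac1B,\dots,\frac{B-1}B\}$. If $[y,y+\delta]\subset J$, then by \eqref{e:K} the functions in $\cW_\cL$ vanishing on $y+S$ form the space $\bigcap_{h\in S_0}K_{y+h}=K_y$. So $\Rel_S(y)$ has codimension $d_0$ for all such $y$. These $y$ form an interval, on which $\Rel_S(y)$ is locally constant by \eqref{e:semicontinuous}, and hence constant. A subspace of codimension $d_0$ contains a nonzero $\mu$ supported on $S_0$, and this $\mu$ satisfies \eqref{e:regular}.\qed

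\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

We first turn the spanning theorem into local inequalities along the real axis. A maximum principle combines these into a global estimate, which gives part (1) and bounds the Hecke eigenvalues. For part (2) we show that the conductors, weights and eigenvalues of solutions form a complex analytic set on which the conductor is real.

We may enlarge $M$ and $X$, so we assume that $M$ is even and $X\ge4$. Complex powers always have their principal values.

\subsection{Modular relations and Hecke operators}
We identify a sequence $f$ of polynomial growth with the function
\[
f(z)=\sum_{n\ge1}f_nn^{\frac{k-1}2}e^{2\pi inz}
\]
on the upper half-plane $\HH$, and put $f_{(q)}(z)=\sum_{a\in(\Z/q\Z)^\times}f(z+a/q)$. For large $\Re s$,
\[
\int_0^\infty f_{(q)}\Bigl(\frac{iy}{q\sqrt N}\Bigr)y^{s+\frac{k-1}2}\frac{dy}y=\tfrac12(Nq^2)^{k/4}\Lambda_f(s,c_q).
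\]
Hecke's argument \cite[Theorem~4.3.5]{Miyake}, which consists of Mellin inversion and the Phragm\'en--Lindel\"of principle, makes no use of the integrality of $N$ or $k$. It shows that the condition imposed at the modulus $q$ in the definition of $\cH_\cQ(N,k)$ is equivalent to
\begin{equation}\label{e:modular}
f_{(q)}(z)=\xi(q)(-iq\sqrt Nz)^{-k}g_{(q)}\Bigl(-\frac1{Nq^2z}\Bigr).
\end{equation}
This relation is unchanged when $(f,g,\xi)$ is replaced by $(g,f,\bar\xi)$.

For $n$ coprime to $M$ put
\[
(T_n^\xi f)(z)=\frac1{\sqrt n}\sum_{ad=n}\xi(a)\Bigl(\frac ad\Bigr)^{k/2}\sum_{b\bmod d}f\Bigl(\frac{az+b}d\Bigr),
\qquad T_n(f,g)=\bigl(T_n^\xi f,\ \xi(n)T_n^{\bar\xi}g\bigr).
\]
On coefficients, $T_p$ sends $(f_n,g_n)$ to $(f_{pn}+\xi(p)f_{n/p},\ \xi(p)g_{pn}+g_{n/p})$, where terms with non-integral index are zero. So \eqref{e:EP} says that $T_p(f,g)=\lambda_p(f,g)$. The usual Hecke relations give $T_mT_n=\sum_{d\mid(m,n)}\xi(d)T_{mn/d^2}$ in both components.

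The next lemma is a version for pairs of \cite[Lemmas~3.1 and~3.2]{BLZ}; see also \cite{BBB}.

\begin{lemma}\label{lem:Hecke}
Let $\cP$ be a set of primes not dividing $M$. Then $\cH_{\gP}(N,k)$ is stable under $T_p$ for $p\in\cP$, and it contains every element of $\cH_{\{1\}}(N,k)$ that has an Euler factor at each $p\in\cP$.
\end{lemma}

\begin{proof}
Define
\[
(Wg)(z)=(-i\sqrt Nz)^{-k}g\Bigl(-\frac1{Nz}\Bigr),\qquad (V_rf)(z)=r^{k/2}f(rz)\quad(r>0),
\]
so that $WV_r=V_{1/r}W$. Relation \eqref{e:modular} says that $E_q=V_{1/q}f_{(q)}-\xi(q)WV_{1/q}g_{(q)}$ vanishes. Grouping the fractions $b/d$ by their denominators gives $\sqrt n\,T_n^\xi f=\sum_{aeq=n}\xi(a)V_{a/e}V_{1/q}f_{(q)}$. Apply this also to $g$ and $\bar\xi$, and exchange $a$ and $e$ there, to obtain
\[
\sqrt n\,\bigl(T_n^\xi f-\xi(n)WT_n^{\bar\xi}g\bigr)=\sum_{aeq=n}\xi(a)V_{a/e}E_q.
\]
By induction on $n$, it follows that $(f,g)\in\cH_{\gP}(N,k)$ if and only if $T_n(f,g)\in\cH_{\{1\}}(N,k)$ for all $n\in\gP$. These $T_n$ span the algebra generated by the $T_p$ with $p\in\cP$, and both assertions follow.
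\end{proof}

\subsection{Local relations along the real axis}
Write $y=\Im z$, $\kappa=\Re k$ and $\beta=|\Im k|$, and put
\[
F(z)=y^{\kappa/2}\max\{|f(z)|,|g(z)|\},\qquad F^*(y)=\sup_{\Im z'\ge y}F(z').
\]
We often use the inequality $|w^{-k}|\le|w|^{-\kappa}e^{\beta|\arg w|}$. Our aim is the following estimate.

\begin{proposition}\label{prop:apriori}
There are a finite set of moduli $\cQ$ and constants $A,y_0>0$, depending only on $M$ and $X$, such that for $1\le N\le X$, $k\in\C$, $(f,g)\in\cH_\cQ(N,k)$ and $y>0$,
\[
F^*(y)\le\exp\bigl(A\nu_k(1+\log^2y)\bigr)F^*(y_0),\qquad\text{where }\nu_k=1+\max\{\kappa,0\}+\beta.
\]
\end{proposition}

The statement is preserved when $\cQ$ and $A$ increase and $y_0$ decreases. By compactness it therefore suffices to fix $N_0\in[1,X]$ and prove it for all real $N$ near $N_0$. No constant in the proof will depend on $k$, $\xi$ or $(f,g)$.

We call an expression $E$, depending on $N,k,f,g$ and $z$, \emph{negligible} at $x_0\in\R$ if there are a finite set of moduli $\cQ$ and constants $C,\delta>0$ and $\rho>1$ such that
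\[
y^{\kappa/2}|E|\le Ce^{C\beta}F^*(\rho y)
\]
whenever $|N-N_0|<\delta$, $|z-x_0|<\delta$, $k\in\C$ and $(f,g)\in\cH_\cQ(N,k)$. We write $\equiv$ for equality up to a negligible expression.

Suppose that $x_0\ne0$, and put $t=-1/(N_0x_0)$. For $z=x_0+\tau$ and $q\in\N$, define $\tau_q\in\HH$ and $J_q$ by
\begin{equation}\label{e:tauq}
t+q\tau_q=-\frac1{N(x_0+q\tau)},\qquad J_q=-i\sqrt N(x_0+q\tau).
\end{equation}

\begin{lemma}\label{lem:rows}
If $\sum_ur(u)e_u\in\cR(|t|)$ and $q\in\N$, then $J_q^{-k}\sum_ur(u)g(u+\tau_q)$ is negligible at $x_0$.
\end{lemma}

\begin{proof}
It suffices to treat one legal row $C_{n,u}$, for which the sum is $\sum_{d\mid n}g_{(d)}(u+\tau_q)$. We have $\Im\tau_q=y/|J_q|^2$. By \eqref{e:modular}, $g_{(d)}(u+\tau_q)$ is a multiple of a sum of $\varphi(d)$ values of $f$ at height
\[
y'=\frac{y}{N|J_q|^2d^2|u+\tau_q|^2}.
\]
Taking account of the two automorphy factors, we get
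\[
y^{\kappa/2}\bigl|J_q^{-k}g_{(d)}(u+\tau_q)\bigr|\le\varphi(d)e^{\pi\beta}F^*(y').
\]
As $(N,\tau)\to(N_0,0)$ we have $\tau_q\to0$ and $N|J_q|^2\to t^{-2}$. Hence $y/y'\to(du/t)^2$, which is less than $1$ by legality.
\end{proof}

Call $x_0\in\R$ \emph{exceptional} if $N_0$ and $N_0x_0$ are both integers.

\begin{lemma}\label{lem:ordinary}
If $x_0$ is not exceptional, then $f(z)$ and $g(z)$ are negligible at $x_0$.
\end{lemma}

\begin{proof}
Replacing $x_0$ by $x_0+1$ if necessary, we may assume that $N_0x_0\notin\Z$. Then $1/t\notin\Z$, so $e_t\in\cR(|t|)$ by Theorem~\ref{thm:spanning}(1). Since $f(z)=J_1^{-k}g(t+\tau_1)$, Lemma~\ref{lem:rows} applies. The case of $g$ is symmetric.
\end{proof}

At an exceptional point we obtain approximate invariance under a M\"obius transformation. For uniformity in $N$, it is important that this transformation can be chosen parabolic or elliptic on both sides of $N_0$.

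\begin{lemma}\label{lem:exceptional}
Let $x_0$ be exceptional. There are a finite set of moduli $\cQ$ and constants $C,\delta>0$ and $\rho>1$ with the following property. For $|N-N_0|<\delta$ there are $x_N\in\R$ and
\[
\Phi=\begin{pmatrix}a&b\\c&a\end{pmatrix}\in\mathrm{SL}_2(\R),\qquad \tfrac12\le a\le1,\quad C^{-1}\le c\le C,
\]
with $x_N\to x_0$ and $b\to0$ as $N\to N_0$, such that
\begin{equation}\label{e:step}
F(x_N+\tau)\le e^{C\beta y}F(x_N+\Phi^{\pm1}\tau)+Ce^{C\beta}F^*(\rho y)
\end{equation}
for both signs, all $k\in\C$, all $(f,g)\in\cH_\cQ(N,k)$ and all $\tau\in\HH$ with $|\tau|<\delta$. Here $y=\Im\tau$.
\end{lemma}

\begin{proof}
By periodicity we may take $x_0=m/N_0$ with $m\in\N$, so that $t=-1/m$. Let $q\nmid M$ be a prime with $q\equiv1\pmod{mN_0}$. Both $x_0-x_0/q$ and $t-t/q$ lie in $\frac1q\Z$. So \eqref{e:modular}, evaluated at $x_0/q+\tau$, reads
\[
\sum_{l\bmod q}f\Bigl(x_0+\frac lq+\tau\Bigr)-f\Bigl(\frac{x_0}q+\tau\Bigr)
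=\xi(q)J_q^{-k}\biggl\{\sum_{l\bmod q}g\Bigl(t+\frac lq+\tau_q\Bigr)-g\Bigl(\frac tq+\tau_q\Bigr)\biggr\}.
\]
The points $x_0/q$ and $x_0+l/q$ with $q\nmid l$ are not exceptional. Moreover $C_{q,t}-e_t-e_{t/q}\in\cR(|t|)$, by Theorem~\ref{thm:spanning}(2) and because $e_{t/q}=C_{1,t/q}$ is legal. Lemmas~\ref{lem:rows} and~\ref{lem:ordinary} therefore give
\begin{equation}\label{e:oneterm}
f(x_0+\tau)\equiv\xi(q)J_q^{-k}g(t+\tau_q).
\end{equation}
For $q=1$ this holds with equality.

Put $\varepsilon=N/N_0-1$. For a matrix $\Psi$ with bottom row $(c,d)$, write $j(\Psi,\tau)=c\tau+d$. By \eqref{e:tauq}, we have $\tau_q=\Psi_q\tau$ and $J_q=-i\,j(\Psi_q,\tau)$, where
\[
\Psi_q=\frac1{\sqrt N}\begin{pmatrix}N/m&\varepsilon/q\\Nq&Nx_0\end{pmatrix}\in\mathrm{SL}_2(\R).
\]
Set
\[
\Phi_q=\Psi_1^{-1}\Psi_q=\begin{pmatrix}1-\varepsilon(q-1)&-\varepsilon x_0(1-1/q)\\N(q-1)/m&1+\varepsilon(1-1/q)\end{pmatrix}.
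\]
Combining \eqref{e:oneterm} with the case $q=1$ at the point $\Phi_q\tau$, we find that $\Phi=\Phi_q$ satisfies
\begin{equation}\label{e:invariance}
f(x_0+\tau)\equiv\omega\,j(\Phi,\tau)^{-k}f(x_0+\Phi\tau)
\end{equation}
for a constant $\omega$ of absolute value $1$. By symmetry the same holds for $g$, with $\bar\omega$.

Consider matrices $\Phi\in\mathrm{SL}_2(\R)$ that depend continuously on $N$ and are lower triangular unipotent at $N=N_0$. For these, $\Phi\tau\to0$ and $j(\Phi,\tau)\to1$ as $(N,\tau)\to(N_0,0)$. Since $\Im\Phi\tau=y/|j(\Phi,\tau)|^2$, the operation $E(\tau)\mapsto j(\Phi,\tau)^{-k}E(\Phi\tau)$ preserves negligibility. Hence \eqref{e:invariance} passes to products and inverses.

Fix two primes $q,r$ as above with $r>2q$. Take $\Phi=\Phi_q$ if $\varepsilon\ge0$, and $\Phi=\Phi_r\Phi_q^{-2}$ if $\varepsilon<0$. Write $\Phi=\left(\begin{smallmatrix}a_1&b_1\\c&d_1\end{smallmatrix}\right)$. In both cases $a_1,d_1=1+O(|\varepsilon|)$, and in the second case
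\[
b_1=\varepsilon x_0\Bigl(1+\frac1r-\frac2q\Bigr)+O(\varepsilon^2),\qquad c=\frac{N_0}m(r-2q+1)+O(|\varepsilon|).
\]
So in both cases $c$ lies between two positive constants, and $b_1\le-c'|\varepsilon|$ for some constant $c'>0$, provided that $|\varepsilon|$ is small. Therefore
\[
a_1+d_1=2+b_1c-(a_1-1)(d_1-1)\le2
\]
for small $|\varepsilon|$. Now move the origin of the coordinate $\tau$ to $x_N=x_0+(a_1-d_1)/(2c)$. This conjugates $\Phi$ to a matrix whose diagonal entries both equal $a=(a_1+d_1)/2$, and whose upper right entry is $b=(a^2-1)/c$. Finally, $\arg j(\Phi^{\pm1},\tau)=O(y)$, so \eqref{e:invariance} for $\Phi^{\pm1}$ gives \eqref{e:step}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:apriori}}
There are finitely many exceptional points modulo $1$. Let $\cX\subset\R$ be the periodic set of the corresponding points $x_N$; it is empty if $N_0\notin\Z$. Choose $\delta$ so small that, for $N$ near $N_0$ and $|\tau|<\delta$, inequality \eqref{e:step} holds, $c|\tau|\le a/2$, and $x_N$ is the point of $\cX$ nearest to each of $x_N+\tau$ and $x_N+\Phi^{\pm1}\tau$. Cover the points of $\T$ at distance at least $\delta/4$ from the exceptional points by finitely many of the neighborhoods supplied by Lemma~\ref{lem:ordinary}.

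In this way we obtain a finite set $\cQ$ and constants $C>0$ and $\rho>1$ such that, for $N$ near $N_0$ and $y$ below a fixed bound, every $z$ satisfies at least one of the following:
\begin{itemize}
\item[(I)] $F(z)\le Ce^{C\beta}F^*(\rho y)$;
\item[(II)] $z=x_N+\tau$ with $x_N\in\cX$ and $|\tau|<\delta$, and \eqref{e:step} holds.
\end{itemize}

Put $\theta=\rho^{1/3}$, and define a modified height by
\[
Y(z)=\min\bigl\{\theta^{3/2}y,\ y^{-1/2}\dist(z,\cX)^{3/2}\bigr\},
\]
the second term being omitted if $\cX$ is empty. Then $y\le Y(z)\le\rho^{1/2}y$. Let $A_0=2/\log\rho$ and $\nu=A_1\nu_k$, where $A_1$ is a large constant. Define the nondecreasing weight
\[
w(v)=\exp(-\nu\ell-A_0\ell^2),\qquad \ell=\max\{0,\log(1/v)\}.
\]
It satisfies
\begin{equation}\label{e:weight}
w(v)/w(v')\le(v/v')^{\nu+A_0\log(1/v)}\qquad(0<v\le v'\le1).
\end{equation}

Assume that $(f,g)\ne0$. The function $H(z)=F(z)w(Y(z))$ is continuous and periodic. It tends uniformly to zero as $y\to\infty$, and also as $y\to0$, because $F$ grows at most like a power of $1/y$. So it attains a maximum $H_0>0$ at some point $z$. We claim that $y\ge y_0$ at this point, for a sufficiently small constant $y_0<1/\rho$.

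Suppose not, and write $Y=Y(z)$. Every point $z'$ of height at least $\rho y$ has $Y(z')\ge\rho^{1/2}Y$. By \eqref{e:weight} and the choice of $A_0$, we have $w(Y)/w(\rho^{1/2}Y)\le\rho^{-\nu/2}Y$. Hence, if $A_1$ is large enough,
\begin{equation}\label{e:error}
Ce^{C\beta}F^*(\rho y)\,w(Y)\le Ce^{C\beta}\rho^{(1-\nu)/2}yH_0\le\tfrac12yH_0.
\end{equation}
This rules out (I). So (II) holds, and there are two cases.

\smallskip\noindent\emph{Case 1: $|\tau|<\theta y$.}
Near $z$, the quantity $\ell=\log(1/Y)$ equals $\frac12\log y-\frac32\log|\tau|$. Its Euclidean Laplacian and gradient satisfy $\Delta\ell=-1/(2y^2)$ and $|\nabla\ell|\le2/y$. As $\ell>0$, this gives $\Delta(\ell^2)\le8/y^2$. We may suppose that $|f(z)|\ge|g(z)|$. Then $\log|f|$ is harmonic near $z$, and
\[
\log|f|+\frac\kappa2\log y-\nu\ell-A_0\ell^2
\]
has a local maximum at $z$. But its Laplacian is at least $(\nu-\kappa-16A_0)/(2y^2)$, which is positive for large $A_1$. This is a contradiction.

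\smallskip\noindent\emph{Case 2: $|\tau|\ge\theta y$.}
Put $u=|\Re\tau|\ge y\sqrt{\theta^2-1}$. We have $cu^2\le au/2$ by the choice of $\delta$, and $cy^2\le au/2$ if $y_0$ is small. Thus $c|\tau|^2\le au$. Choose the sign so that $\Phi^{\pm1}=\left(\begin{smallmatrix}a&b'\\c'&a\end{smallmatrix}\right)$ has $c'\Re\tau<0$. Since $b'c'=a^2-1\le0$, we then have $b'\Re\tau\ge0$. Writing $j=c'\tau+a$, we obtain
\begin{align*}
|j|^2&=a^2-2acu+c^2|\tau|^2\le1-acu,\\
|a\tau+b'|^2&\ge a^2|\tau|^2+2a|b|u\ge(a^2+|b|c)|\tau|^2=|\tau|^2.
\end{align*}
So $\tau'=\Phi^{\pm1}\tau$ satisfies $\Im\tau'=y/|j|^2$ and $|\tau'|\ge|\tau|/|j|$. Both terms in the definition of $Y$ are therefore multiplied by at least $|j|^{-1/2}$, and
\[
Y(x_N+\tau')\ge e^{c_0y}Y
\]
for a constant $c_0>0$. We may assume that $e^{c_0y_0}\le\rho^{1/2}$, so that $e^{c_0y}Y\le1$. Multiply \eqref{e:step} by $w(Y)$, and use \eqref{e:weight} and \eqref{e:error}. For large $A_1$ this gives
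\[
H_0\le\Bigl(e^{(C\beta-c_0\nu)y}+\frac y2\Bigr)H_0\le\Bigl(e^{-y}+\frac y2\Bigr)H_0<H_0,
\]
since $0<y<1$. This is again a contradiction.

\smallskip
The claim follows, and as $w\le1$ it implies $H_0\le F^*(y_0)$. Since $Y(z')\ge\Im z'$ for all $z'$, we conclude that $F^*(y)\le F^*(y_0)/w(y)$ for every $y>0$.\qed

\subsection{The dimension bound}\label{ss:dimension}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\cQ$ and $y_0$ from Proposition~\ref{prop:apriori}, and first let $1\le N\le X$. Suppose that $(f,g)\in\cH_\cQ(N,k)$ is nonzero, and that $f_n=g_n=0$ for $n<n_0$, where $n_0\ge1$. Let $F_0>0$ be the maximum of $F$ on the line $y=y_0/2$. The maximum principle, applied to $e^{-2\pi in_0z}f(z)$ and $e^{-2\pi in_0z}g(z)$, shows that
\[
F(z)\le r^{\kappa/2}e^{-\pi n_0y_0(r-1)}F_0\qquad\text{for }y=ry_0/2,\ r\ge1.
\]
On the other hand, Proposition~\ref{prop:apriori} gives $F_0\le e^{A'\nu_k}F^*(y_0)$, with $A'$ depending only on $M$ and $X$. Hence
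\begin{equation}\label{e:order}
1\le e^{A'\nu_k}\sup_{r\ge2}r^{\kappa/2}e^{-\pi n_0y_0(r-1)}.
\end{equation}
Since $r^{\kappa/2}\le e^{|k|(r-1)}$, this forces
\begin{equation}\label{e:n0}
n_0\le n(k),\qquad\text{where }n(k)=\frac{|k|+A'\nu_k}{\pi y_0}=O_{M,X}(1+|k|).
\end{equation}
So a pair is determined by its coefficients of index at most $n(k)$, and $\dim\cH_\cQ(N,k)\le2n(k)$.

If $N<1$, choose $e\in\N$ with $1\le4^eN<4$. All moduli are odd, so \eqref{e:modular} shows that
\begin{equation}\label{e:old}
\bigl(f(z),g(z)\bigr)\longmapsto\bigl(f(2^ez),g(2^ez)\bigr)
\end{equation}
embeds $\cH_{\cQ'}(N,k)$ in $\cH_{\cQ'}(4^eN,k)$, for any set of moduli $\cQ'$. This gives the bound in the remaining range.
\end{proof}

We record two further consequences for $1\le N\le X$. If $k$ is real and negative, then $\nu_k=1$ and the right side of \eqref{e:order} is at most $e^{A'}2^{k/2}$. Thus
\begin{equation}\label{e:negative}
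\cH_\cQ(N,k)=0\qquad\text{for real }k<-2A'/\log2.
\end{equation}
Also, if a nonzero $(f,g)\in\cH_\cQ(N,k)$ satisfies $T_p(f,g)=\lambda_p(f,g)$, then the definition of $T_p$ gives $|\lambda_p|F^*(y_0)\le2\sqrt p\,F^*(y_0/p)$. By Proposition~\ref{prop:apriori},
\begin{equation}\label{e:lambda}
|\lambda_p|\le\exp\bigl(O_{M,X,p}(1+|k|)\bigr).
\end{equation}

\subsection{Complex conductors}
Put $\eta=1/(4\sqrt X)$. Fix a finite set $\cP$ of primes not dividing $M$ such that $\cQ\subset\gP$ and $D=\prod_{p\in\cP}p$ satisfies $\varphi(D)/D\le\eta$. We now let $N$ range over the sector
\[
\cU=\{N\in\C:\ 0<|N|<2X,\ |\arg N|<\pi/3\},
\]
keeping the formula for $W$ from the proof of Lemma~\ref{lem:Hecke}. For $z=x+iy$ we have
\begin{equation}\label{e:height}
\Im\Bigl(-\frac1{Nz}\Bigr)=\frac{y\Re N+x\Im N}{|Nz|^2}\ge2y
\qquad\text{if }|x|\le\eta,\ 0<y\le\eta,\ x\Im N\ge0.
\end{equation}

Let $\zeta=(N,k,(\lambda_p)_{p\in\cP})\in\cU\times\C\times\C^\cP$. A \emph{weak solution} for $\zeta$ is a nonzero pair of sequences $(f,g)$ such that:
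\begin{itemize}
\item $T_p(f,g)=\lambda_p(f,g)$ coefficientwise, for all $p\in\cP$;
\item the Fourier series $f(z)$ and $g(z)$ converge for $\Im z>\eta/2$;
\item $f=Wg$ and $g=Wf$ on the set where both $z$ and $-1/(Nz)$ have height greater than $\eta/2$.
\end{itemize}
This last set is the intersection of a half-plane and a disk, so it is connected, and it is nonempty by \eqref{e:height}. Let $Z$ be the set of $\zeta$ that admit a weak solution.

Let $f^\flat$ be the part of the Fourier series of $f$ supported on the integers coprime to $D$. The eigenvalue conditions on $f$ are equivalent to either of the identities
\begin{equation}\label{e:flat}
f^\flat(z)=\sum_{d\mid D^2}\alpha_df(dz),\qquad f(z)=\sum_{d\in\gP}\alpha_d'f^\flat(dz),
\end{equation}
whose coefficients are read off from \eqref{e:EP}. They are entire functions of $k$ and the $\lambda_p$, with $\alpha_1=\alpha_1'=1$ and $|\alpha'_d|\le d^{O(1)}$ locally uniformly. There are similar identities for $g$. Moreover, \eqref{e:Vandermonde} gives
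\begin{equation}\label{e:flat2}
f^\flat\Bigl(z+\frac jD\Bigr)=\sum_{0\le l<\varphi(D)}\gamma_{jl}f^\flat\Bigl(z+\frac lD\Bigr).
\end{equation}

\begin{lemma}\label{lem:real}
If $(f,g)$ is a weak solution for $\zeta$, then $N$ is real and $(f,g)\in\cH_{\gP}(N,k)$.
\end{lemma}

\begin{proof}
Let $y^*\in[0,\eta/2]$ be least such that both series converge for $\Im z>y^*$. By the identity theorem, $f=Wg$ and $g=Wf$ wherever $z$ and $-1/(Nz)$ both have height greater than $y^*$.

Let $x_1=0$ if $\Im N\ge0$, and $x_1=-\eta$ otherwise. Consider points $z$ with $x_1\le\Re z\le x_1+1/D$ and $0<y\le\eta$, and put $z_l=z+l/D$. Then \eqref{e:height} applies to $z_l$ for $0\le l<\varphi(D)$. When $y>y^*$, formulas \eqref{e:flat} and \eqref{e:flat2} give, for every $j$,
\begin{equation}\label{e:continuation}
f(z_j)=\sum_{0\le l<\varphi(D)}\gamma_{jl}\biggl\{(Wg)(z_l)+\sum_{\substack{d\mid D^2\\d>1}}\alpha_df(dz_l)\biggr\}-\sum_{\substack{d\mid D^2\\d>1}}\alpha_df(dz_j).
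\end{equation}
The right side involves only values of $f$ and $g$ at height at least $2y$. If $y^*>0$, it continues $f$ holomorphically across every point of the line $\Im z=y^*$, and likewise for $g$. This is impossible, because a power series has a singularity on its circle of convergence. Hence $y^*=0$.

Suppose that $N$ is not real. Then $Wg$ continues $f$ to the union $\Omega$ of $\HH$ and the half-plane $\Im(Nz)>0$. The domain $\Omega$ is mapped into itself by one of the translations $z\mapsto z\pm1$, and its integer translates cover $\C$. By periodicity, $f$ extends to an entire function. But $f(iy)=(Wg)(iy)$ decays exponentially in $1/y$ as $y\to0^+$, so $f$ vanishes to infinite order at $0$. Thus $f=g=0$, a contradiction.

So $N$ is real. Now \eqref{e:continuation} and its analogue for $g$ give $F^*(y)\ll_\zeta F^*(2y)$ for $y\le\eta/2$. Therefore $F^*(y)$ is bounded by a power of $1/y$, and the coefficients have polynomial growth. Hence $(f,g)\in\cH_{\{1\}}(N,k)$, and Lemma~\ref{lem:Hecke} finishes the proof.
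\end{proof}

We use three standard facts about complex analytic sets; see \cite{GR}. The common zero set of any family of holomorphic functions is analytic. A holomorphic function on an analytic set is constant near any local maximum of its absolute value. Finally, the image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem).

\begin{lemma}\label{lem:analytic}
The set $Z$ is a closed analytic subset of $\cU\times\C\times\C^\cP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real}, it suffices to work near a point $\zeta_0$ whose conductor is real. Let $\cB$ be the Hilbert space of Fourier series supported on the positive integers coprime to $D$ that are square-integrable on the rectangle $0<x<1$, $\eta/2<y<\eta$. Its elements are holomorphic for $y>\eta/2$, and satisfy $|h(z)|\ll e^{-2\pi y}\|h\|$ for $y\ge3\eta/4$. Let $\Pi$ be the rectangle $0<x<\eta$, $\eta/2<y<\eta$. By \eqref{e:flat2}, the restriction map $\cB\to L^2(\Pi)$ is bounded below.

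Given $(f^\flat,g^\flat)\in\cB^2$, define $f$ and $g$ by the second identity in \eqref{e:flat} and its analogue, and put
\[
R(\zeta)(f^\flat,g^\flat)=(f-Wg,\ g-Wf)\big|_\Pi\in L^2(\Pi)^2.
\]
For $z\in\overline\Pi$ and $\zeta$ near $\zeta_0$, the points $dz$ with $d\ge2$ and, by \eqref{e:height}, the point $-1/(Nz)$ have height greater than $3\eta/4$. So $R(\zeta)$ is a holomorphic family of bounded operators. By Montel's theorem and the norm convergence of the sums over $d$, it differs from the restriction map by a compact operator. In particular, $R(\zeta_0)$ has closed range and a finite-dimensional kernel $K_0$.

A nonzero element of $\ker R(\zeta)$ gives a weak solution, by the identity theorem. Conversely, a weak solution is holomorphic on $\HH$ by Lemma~\ref{lem:real}, so it comes from $\cB^2$. Thus $\zeta\in Z$ if and only if $\ker R(\zeta)\ne0$.

Let $P$ be the orthogonal projection onto the range of $R(\zeta_0)$. For $\zeta$ near $\zeta_0$, the operator $PR(\zeta)$ maps $K_0^\perp$ isomorphically onto that range. Let $v_1,\dots,v_m$ be a basis of $K_0$. Then there are unique vectors $v_j(\zeta)\in v_j+K_0^\perp$ with $PR(\zeta)v_j(\zeta)=0$. They are holomorphic in $\zeta$ and form a basis of $\ker PR(\zeta)$. If $m=0$, then $Z$ is empty near $\zeta_0$. Otherwise $\zeta\in Z$ exactly when the vectors $R(\zeta)v_j(\zeta)$ are linearly dependent. This means that the holomorphic functions
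\[
\det\bigl(\langle R(\zeta)v_j(\zeta),u_l\rangle\bigr)_{1\le j,l\le m},\qquad u_1,\dots,u_m\in L^2(\Pi)^2,
\]
all vanish at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $1\le N\le X$. If $\cH_{\gP}(N,k)$ is nonzero, then by part (1) and Lemma~\ref{lem:Hecke} it contains a common eigenvector of the commuting operators $T_p$, $p\in\cP$. So $(N,k)$ is the projection of a point of $Z$. By Lemmas~\ref{lem:real} and~\ref{lem:analytic} and the bound \eqref{e:lambda}, the set
\[
Z_K=\{\zeta\in Z:\ 1\le N\le X,\ |k|\le K\}
\]
is compact for every $K$.

The holomorphic function $e^{iN}$ has absolute value $1$ on $Z$. So it is locally constant there, and so is $N$. By compactness, $N$ takes only finitely many values on $Z_K$.

Fix one of these values, and let $Z'$ be the analytic set of all points of $Z$ with this conductor. Since $Z_{K'}$ is compact for every $K'$, the projection $Z'\to\C$ to the coordinate $k$ is proper. By Remmert's theorem its image is a closed analytic subset of $\C$, and by \eqref{e:negative} it is not all of $\C$. It therefore contains only finitely many points with $|k|\le K$. This proves the assertion for $N\ge1$.

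Finally, let $N<1$ and suppose that $\cH_{\gP}(N,k)\ne0$, with $|k|\le K$. The embedding \eqref{e:old} shows that $(4^eN,k)$ is one of the finitely many pairs just found. The pairs in its image have no coefficients of index below $2^e$, so $2^e\le n(k)$ by \eqref{e:n0}. This leaves finitely many possibilities for $(N,k)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:Euler} and Corollary~\ref{cor:E}}\label{ss:Euler}

\begin{proof}[Proof of Theorem~\ref{thm:Euler}]
Here $M$ and $X$ have their original values. For a finite set $\cP$ of primes not dividing $M$ that contains the set from Theorem~\ref{thm:main}, the space
\[
V=\bigoplus_{0<N\le X,\ |k|\le X}\cH_{\gP}(N,k)
\]
is finite-dimensional, and it shrinks as $\cP$ grows. Choose $\cP$ so that its dimension is minimal. Then $V$ does not change when further primes are added, so by Lemma~\ref{lem:Hecke} it is stable under $T_p$ for every $p\nmid M$. Enlarge $\cP$ until the $T_p$ with $p\in\cP$ span the same subspace of $\End V$ as all the $T_p$ with $p\nmid M$.

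A pair as in the theorem lies in $V$ by Lemma~\ref{lem:Hecke}. It is an eigenvector of the $T_p$ with $p\in\cP$, and hence of all the $T_p$. This proves (1). Part (2) follows because $V$ has finitely many nonzero summands and carries finitely many systems of eigenvalues.

For (3), fix one of these systems. The series in question are then a fixed Euler product over the primes $p\nmid M$, multiplied by $1/P$, where $P$ is a polynomial with constant term $1$ in the variables $p^{-s}$, $p\mid M$. The rational functions $1/P$ that occur span a finite-dimensional space, so they have a common denominator. Each $P$ divides that denominator, which has only finitely many divisors with constant term $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Take $M=X=N$ and $\xi=1$. If $f\in\cE(N,k)$ has root number $\epsilon$, then $(f,\epsilon f)$ has an Euler factor at every $p\nmid N$. By Lemma~\ref{lem:Hecke} it lies in $\cH_\cQ(N,k)$. The elements of $\cE(N,k)$ are linearly independent \cite[Lemma~3.4]{BLZ}, so Theorem~\ref{thm:main}(1) gives $\#\cE(N,k)\le\dim\cH_\cQ(N,k)=O_N(k)$.
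\end{proof}

\begin{thebibliography}{KMP{$^{+}$}06}

\bibitem[BBB{$^{+}$}18]{BBB}
S.~Bettin, J.~W. Bober, A.~R. Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver, D.~J. Platt, and R.~S. Steiner, \emph{A conjectural extension of Hecke's converse theorem}, Ramanujan J. \textbf{47} (2018), 659--684.

\bibitem[BCOZ20]{BCOZ}
B.~Bedert, G.~Cooper, T.~Oliver, and P.~Zhang, \emph{Twisting moduli for $GL(2)$}, J. Number Theory \textbf{217} (2020), 142--162.

\bibitem[BLZ26]{BLZ}
A.~R. Booker, M.~Lee, and N.~Zubrilina, \emph{Towards a twistless converse theorem}, 2026, arXiv:2611.07921.

\bibitem[CF95]{CF}
J.~B. Conrey and D.~W. Farmer, \emph{An extension of Hecke's converse theorem}, Internat. Math. Res. Notices (1995), no.~9, 445--463.

\bibitem[CFOS07]{CFOS}
J.~B. Conrey, D.~W. Farmer, B.~E. Odgers, and N.~C. Snaith, \emph{A converse theorem for $\Gamma_0(13)$}, J. Number Theory \textbf{122} (2007), 314--323.

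\bibitem[FKL08]{FKL}
D.~W. Farmer, S.~Koutsoliotas, and S.~Lemurell, \emph{Modular forms and $L$-functions with a partial Euler product}, J. Ramanujan Math. Soc. \textbf{23} (2008), 105--121.

\bibitem[Fur67]{Furstenberg}
H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem[FW04]{FW}
D.~W. Farmer and K.~Wilson, \emph{Converse theorems assuming a partial Euler product}, 2004, arXiv:math/0408221.

\bibitem[GR84]{GR}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer-Verlag, Berlin, 1984.

\bibitem[Hec36]{Hecke}
E.~Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem[KMP{$^{+}$}06]{KMPSW}
J.~Kaczorowski, G.~Molteni, A.~Perelli, J.~Steuding, and J.~Wolfart, \emph{Hecke's theory and the Selberg class}, Funct. Approx. Comment. Math. \textbf{35} (2006), 183--193.

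\bibitem[LZ26]{LZ}
S.~Li and P.~Zhang, \emph{A converse theorem for $\mathrm{GL}(2)$ with unramified twists}, 2026, arXiv:2612.25674.

\bibitem[Miy89]{Miyake}
T.~Miyake, \emph{Modular forms}, Springer-Verlag, Berlin, 1989.

\bibitem[Per04]{Perelli}
A.~Perelli, \emph{A survey of the Selberg class of $L$-functions. II}, Riv. Mat. Univ. Parma (7) \textbf{3*} (2004), 83--118.

\bibitem[Wei67]{Weil}
A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\bibitem[Zha26]{Zhang}
P.~Zhang, \emph{Twisting-free converse theorems for $\Gamma_0(32)$ and $\Gamma_0(36)$}, 2026, arXiv:2611.00850.

\end{thebibliography}
\end{document}
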